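\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Hb}{H_{\mathrm b}}\newcommand{\ch}{{\mathrm c\hbar}}
\newcommand{\phg}{\mathrm{phg}}\newcommand{\Op}{\operatorname{Op}}
\newcommand{\lb}{\mathrm{lb}}\newcommand{\rb}{\mathrm{rb}}\newcommand{\ff}{\mathrm{ff}}
\newcommand{\tf}{\mathrm{tf}}\newcommand{\sfa}{\mathrm{sf}}\newcommand{\df}{\mathrm{df}}
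\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complex powers of semiclassical cone operators with general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed extension of an elliptic cone operator of order $m$ for which the negative real axis is a ray of minimal growth. We describe $(h^mA+1)^w$ for all $w\in\C$, uniformly as $h\to0$. Its Schwartz kernel is conormal on the semiclassical cone double space, and it is polyhomogeneous exactly when an explicit finite determinant has a single power of $h$ as its leading part. We also determine the domain for every $w$, with uniformly equivalent norms and including the critical exponents. The results apply to all self-adjoint extensions of conic Laplacians in all dimensions $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact $n$-dimensional manifold with connected boundary $\pa X=x^{-1}(0)$, and let $g$ be a metric on $X^\circ$ which near $\pa X$ equals $dx^2+x^2k(x)$, with $k(x)$ a smooth family of metrics on $\pa X$. For $n\geq3$ and the Friedrichs extension of $\Delta_g\geq0$, Hintz \cite[Theorems 1.1 and 1.4]{H} proved two results about $(h^2\Delta_g+1)^w$. First, apart from a conormal singularity along the diagonal, its Schwartz kernel is polyhomogeneous on a resolution $X^2_\ch$ of $[0,1)_h\times X^2$. Second, for $|2\Re w|<\frac n2$ its domain is a weighted semiclassical cone Sobolev space. The proofs use \emph{full ellipticity}, that is, the invertibility of a model operator on a weighted Sobolev space. This fails for $n=2$, and it does not accommodate general extensions.

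We remove the restrictions on the dimension, the extension and the exponent. The space $X^2_\ch$ and its faces $\lb,\rb,\ff,\tf,\sfa,\df$ are recalled in \S\ref{SsCalc}.

\begin{thm}\label{ThmLap}
Let $n\geq2$, let $\Delta_g$ be any self-adjoint extension of the Laplacian, and let $0<h\leq h_0$, where $h_0^2\Delta_g+1>0$.
\begin{enumerate}
\item For all $w\in\C$, the kernel of $(h^2\Delta_g+1)^w$ is $B(w)+C(w)$, where $B(w)\in(\frac x{x+h})^{-2w}\Psi_\ch^{2w}(X)$, and $C(w)$ is conormal on $X^2_\ch$ and vanishes to infinite order at $\sfa$ and $\df$.
\item $C(w)$ is polyhomogeneous for all $w$, unless $n=2$ and the domain of $\Delta_g$ contains a function of the form $\log x+O(1)$. In that case it is polyhomogeneous for no $w\notin\N_0$.
\item The domains of all powers are given by Theorem~\ref{ThmDom}. For the Friedrichs extension, the critical set in that theorem is
\[
 \cC=\Bigl\{1+2l+\sqrt{\bigl(\tfrac{n-2}2\bigr)^2+\lambda}\ \colon\ l\in\N_0,\ \lambda\in\operatorname{spec}\Delta_{k(0)}\Bigr\}.
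\]
\end{enumerate}
\end{thm}

This is a special case of two general theorems. Let $A\in x^{-m}\mathrm{Diff}_{\mathrm b}^m(X)$, $m\geq1$, act on sections of a Hermitian vector bundle (omitted from the notation), with $x^mA$ b-elliptic. Let $D$ be the domain of a closed extension of $A$ on $L^2$, which is defined using a b-density; other weights reduce to this one by conjugation. Our only hypothesis is:
\begin{equation}\label{EqHyp}
 P_h:=h^mA+1\colon D\to L^2\ \text{ is invertible for }0<h\leq1,\text{ and }\ \sup_h\|P_h^{-1}\|_{L^2\to L^2}<\infty.
\end{equation}
Up to multiplying $A$ by a constant, this says that $A$ has a ray of minimal growth, which is the usual condition under which complex powers are defined.

Let $A_\wedge$ be the operator on the cone $\mathbf C=(0,\infty)_x\times\pa X$ obtained by freezing the coefficients of $x^mA$ at $x=0$. The asymptotics permitted by $D$ are described by a finite-dimensional space $\cD$ of solutions of $A_\wedge v=0$; see \S\ref{SsExt}. Let $v_1,\dots,v_d$ be a basis of $\cD$. We will show that the $L^2$-kernel $\cK$ of $A_\wedge^*+1$ also has dimension $d$. For a basis $p_1,\dots,p_d$ of $\cK$, put
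\[
 \delta(h)=\det\Bigl(\int_{\mathbf C}v_i(hx,y)\,\overline{p_j(x,y)}\,\frac{dx}x\,dy\Bigr)_{i,j}.
\]
This is a finite linear combination of terms $h^\sigma(\log h)^k$. We call $\delta$ \emph{pure} if $\delta(h)=ch^\sigma(1+O(h^\eps))$ for some $c\neq0$, $\sigma\in\C$, $\eps>0$.

\begin{thm}\label{ThmKer}
Assume \eqref{EqHyp}.
\begin{enumerate}
\item For all $w\in\C$, we have $P_h^w=B(w)+C(w)$ on $C_c^\infty(X^\circ)$, where $B(w)\in(\frac x{x+h})^{-mw}\Psi_\ch^{mw}(X)$. The kernel $C(w)$ is conormal on $X^2_\ch$, has weight $0$ at $\tf$, is polyhomogeneous at $\lb,\rb$, and vanishes to infinite order at $\sfa,\df$.
\item The following are equivalent: {\rm(a)} $\delta$ is pure; {\rm(b)} $C(w)$ is polyhomogeneous for all $w\in\C$; {\rm(c)} $C(w)$ is polyhomogeneous for one $w\in\C\setminus\N_0$.
\item There is always a polyhomogeneous function $\tilde\delta(h)=\delta(h)(1+O(h^{1/2}))$ such that $\tilde\delta(h)C(-1)$ is polyhomogeneous.
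\end{enumerate}
\end{thm}

If $\cD$ is dilation invariant, then $\delta$ is a multiple of a power of $h$, hence pure. After conjugation by a power of $x$, a fully elliptic operator $h^mA+1$ corresponds to $d=0$ and $\delta=1$.

We turn to domains. Elements of $D^\infty=\bigcap_kD(A^k)$ have expansions at $\pa X$ into terms $x^\sigma(\log x)^k\phi(y)$ with $\Re\sigma>0$. Let $V_s$ be the finite-dimensional space obtained by truncating these expansions to $\Re\sigma\leq s$. The \emph{critical set} $\cC$ is the discrete set of real parts of their leading exponents. Put $\Omega_0=\{x>\frac12\}$ and $\Omega_i=\{2^{-i-1}<x<2^{-i+1}\}$ for $i\geq1$, and define $H^s(\Omega_i)$ by dilating $\Omega_i$ to $\{\frac12<x<2\}$. Set
\[
 [u]_s^2=\|u\|_{H^s(\Omega_0)}^2+\sum_{i\geq1}4^{is}\inf_{v\in V_s}\|u-v\|^2_{H^s(\Omega_i)}.
\]
For $V_s=0$, this is the squared norm of $x^s\Hb^s$. Let $\omega(x)$ be a smooth cutoff, equal to $1$ for $x\leq\frac65$ and to $0$ for $x\geq\frac95$.

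\begin{thm}\label{ThmDom}
Assume \eqref{EqHyp}, and let $w\in\C$, $s=m\Re w$. If $s=0$, then $P_h^w$ is uniformly bounded on $L^2$. If $s>0$, then $D(P_h^w)=\{u\in L^2\colon[u]_s<\infty\}$, and uniformly for $0<h\leq1$,
\begin{equation}\label{EqDom}
 \|P_h^wu\|\sim\|u\|+h^s[u]_s.
\end{equation}
Moreover, $D(P_h^w)=x^s\Hb^s+\omega V_s$ if and only if $s\notin\cC$. In this case every $u\in D(P_h^w)$ is uniquely of the form $u_0+\omega(x/h)v$ with $u_0\in x^s\Hb^s$, $v\in V_s$, and
\begin{equation}\label{EqDom2}
 \|P_h^wu\|\sim\|u_0\|+h^s\|u_0\|_{x^s\Hb^s}+\|\omega(x/h)v\|.
\end{equation}
\end{thm}

The spaces of negative order are the duals of the spaces for $A^*$. The first two terms in \eqref{EqDom2} give the norm of the space $H^{s,s,0}_{\mathrm c,h}$ of \cite{H}, as one checks on each $\Omega_i$. For the Friedrichs Laplacian, $\min\cC=\frac n2$. Thus \cite[Theorem 1.4]{H} is the range below the first critical exponent.

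\begin{rmk}
We only treat the families $h^mA+1$, whereas \cite[Theorem 5.2]{H} allows more general $h$-dependent coefficients in the fully elliptic case. Also, unlike \cite{H}, we do not compute index sets.
\end{rmk}

Kernels of resolvents and complex powers of fully elliptic cone operators were first described by Loya \cite{Lo1,Lo2}, building on Seeley \cite{Se}. For general domains, Gil--Krainer--Mendoza \cite{GKM1,GKM2,GKM3} constructed resolvents by reducing to a finite matrix. They showed that the resolvent \emph{trace} has an expansion whose coefficients are rational in logarithms and imaginary powers; see \cite{KLP} for an explicit example. We use the same kind of reduction, and Lemma~\ref{LemLower} is a form of their condition on the dilation orbit of the domain. What we add is the description of the kernels of all powers and the exact criterion for polyhomogeneity. For heat kernels of conic Laplacians see \cite{Mo,MV}; they offer another route to the Friedrichs case of Theorem~\ref{ThmLap}(1)--(2).

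Melrose--Wunsch \cite[\S3]{MW} determined the domains for the Friedrichs Laplacian up to and including $s=\frac n2$. For general sectorial extensions with $x$-independent coefficients, Roidos \cite{Ro} proved inclusions with an $\eps$-loss. See also \cite{LR} for the Laplacian and \cite{GMS} for point interactions. Schrohe--Seiler \cite{SS} obtained a bounded $H^\infty$-calculus on $L^p$ when no indicial root lies on the two critical weight lines. On $L^2$ we do not need this assumption. The norm $[\,\cdot\,]_s$ is modelled on Campanato's \cite{Ca}, with $V_s$ in place of polynomials; see \cite{CDN} for related spaces with critical weights.

After preliminaries in \S\ref{SOp}, we analyze the resolvent in \S\ref{SRes}. In \S\ref{SPow} we pass to complex powers by elementary operations in $h$, so a second semiclassical parameter is not needed. Theorem~\ref{ThmDom} is proved independently in \S\ref{SDom}, and Theorem~\ref{ThmLap} in \S\ref{SLap}.

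\section{Cone operators and the semiclassical cone calculus}\label{SOp}

We scale $x$ so that $\{x\leq4\}$ lies in a collar. After a smooth conjugation, the density and the bundle metric are of product type there. Inner products are linear in the first slot, and $\dot C^\infty$ denotes the smooth functions vanishing to infinite order at $\pa X$. For $u$ on $\mathbf C$, put $\kappa_hu=\omega(x)u(x/h,y)$.

\subsection{Closed extensions}\label{SsExt}

A \emph{quasipolynomial} is a finite sum of terms $x^\sigma(\log x)^k\phi(y)$ with $\phi$ smooth. We call $\sigma$ an \emph{indicial root} of $A$ if $A_\wedge(x^\sigma\phi)=0$ for some $\phi\neq0$. Fix $\alpha\in(0,\frac12)$ such that no indicial root of $A$ or $A^*$ has real part in $(0,\alpha]\cup[m-\alpha,m)$.

Let $\cE$ be the space of quasipolynomials $v$ with $A_\wedge v=0$ and exponents in $0<\Re\sigma<m$. It is finite-dimensional and dilation invariant, and we fix a Hilbert norm $|\cdot|$ on it. If $v\in\cE$ has a single exponent $\sigma$, one can add terms with exponents in $\sigma+\N$ to obtain a formal solution of $Au=0$. Summing asymptotically and extending linearly, we get a map $J$ from $\cE$ to polyhomogeneous functions supported in the collar, with $AJv\in\dot C^\infty$. By \cite[Proposition 3.6]{GM} and \cite[Theorem 4.7]{GKM1} (see also \cite[\S3]{SS}),
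\begin{equation}\label{EqMin}
 D_{\min}=D_{\max}\cap x^{m-\alpha}\Hb^m,\qquad D_{\max}=D_{\min}\oplus J\cE.
\end{equation}
The subspace $\cD\subset\cE$ is defined by $D=D_{\min}\oplus J\cD$. The same statements hold for $A^*$, and near $x=0$ for $A_\wedge$.

\begin{lemma}\label{LemReg}
Let $M=mk$ and $0<s<M$. There are $\eps>0$ and a finite-dimensional, dilation invariant space $W_s$ of quasipolynomials with exponents in $0<\Re\sigma\leq s$ with the following property. If $u,A^ku\in L^2$, then there is $T_su\in W_s$, depending linearly and continuously on $u$ in the graph norm, such that
\[
 \|u-T_su\|_{H^M(\Omega_i)}\lesssim2^{-(i-j)(s+\eps)}\bigl(\|u\|+2^{-jM}\|A^ku\|\bigr),\qquad i\geq1,\quad 0\leq j\leq i.
\]
\end{lemma}

\begin{proof}
For $j=0$ this is the standard partial expansion of solutions of elliptic b-equations \cite[Chapter 5]{Me}. It is proved in the collar by applying the inverse of the normal operator finitely many times. Hence the constant depends only on the normal operator, the ellipticity constant, and finitely many derivatives of the coefficients. Written in the variable $2^jx$, the operators $2^{-jM}A^k$ have the same normal operator and obey these bounds uniformly. Truncation of expansions commutes with dilations, so the general case follows.
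\end{proof}

\subsection{Kernels}\label{SsCalc}

We recall the calculus of \cite[\S3.1]{H}. Kernels are taken with respect to the b-density. Let $X^2_{\mathrm b}$ be the b-double space, with front face $\ff_{\mathrm b}$, and let $X^2_\infty=[[0,1]_h\times X^2_{\mathrm b};\{0\}\times\ff_{\mathrm b}]$. With $r=x+x'$, its faces have defining functions
\[
 \rho_\lb=\frac xr,\quad\rho_\rb=\frac{x'}r,\quad\rho_\ff=\frac r{r+h},\quad\rho_\tf=r+h,\quad\rho_\sfa=\frac h{r+h}.
\]
Blowing up the diagonal in $\sfa$ produces $X^2_\ch$ and the face $\df$. Elements of $\Psi_\ch^\mu(X)$ are conormal of order $\Re\mu$ to the lifted diagonal, smoothly down to $\ff,\tf,\df$, and vanish to infinite order at $\lb,\rb,\sfa$. Near the diagonal they are of the form $\int e^{iZ\cdot\zeta}a(\hbar\zeta)\,d\zeta$. Here $Z=(\log\frac x{x'},y-y')$, $\hbar=\frac h{x+h}$, and the symbol $a$ depends smoothly on $(\hbar,x+h,y)$.

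Let $\cG$ be the space of conormal kernels on $X^2_\infty$ which have some finite weight at $\ff$, weight $0$ at $\tf$, vanish to infinite order at $\sfa$, and are polyhomogeneous at $\lb,\rb$ with conormal coefficients. Let $\cG_\phg$ be the subspace of polyhomogeneous kernels. The claim about $C(w)$ in Theorem~\ref{ThmKer}(1) is that $C(w)\in\cG$.

\begin{rmk}\label{RmkUnique}
The polyhomogeneity of $C(w)$ does not depend on the decomposition. Indeed, let $K\in\cG\cap\rho_\ff^{-mw}\Psi_\ch^{mw}$. Near the diagonal and away from $\sfa$, each derivative of $\rho_\ff^{mw}K$ in $\rho_\ff,\rho_\tf$ is bounded in a fixed Sobolev space in $Z$. It is also bounded by a fixed negative power of $\rho_\ff\rho_\tf$ in every Sobolev space. By interpolation, all these derivatives are $O((\rho_\ff\rho_\tf)^{-\eps})$ in every Sobolev space. So $\rho_\ff^{mw}K$ is smooth, and $K\in\cG_\phg$.
\end{rmk}

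We use Seeley's symbols with a parameter. Let $\Sigma^\mu$ consist of the smooth functions $b(x,y,\zeta,\Lambda)$, $\Lambda\geq0$, satisfying
\[
 |\pa_{x,y}^\beta\pa_\zeta^\gamma\pa_\Lambda^lb|\lesssim(1+|\zeta|+\Lambda^{1/m})^{\Re\mu-|\gamma|-ml},
\]
and having an expansion $b\sim\sum_jb_j$, where $b_j$ is homogeneous of degree $\mu-j$ under $(\zeta,\Lambda)\mapsto(t\zeta,t^m\Lambda)$ outside a compact set. From now on we substitute $\Lambda=(x/h)^m$. Let $\cB_w$ consist of the finite sums of kernels
\[
 \Lambda^{-w}\Op(b)=\Lambda^{-w}\varphi\cdot(2\pi)^{-n}\int e^{iZ\cdot\zeta}b(x,y,\zeta,\Lambda)\,d\zeta,\qquad b\in\Sigma^{mw}.
\]
Here $\varphi\in C^\infty(X^2_{\mathrm b})$ is supported in a chart near the diagonal, and in interior charts $Z$ is the difference of the coordinates.

\begin{lemma}\label{LemSymb}
We have $\cB_w\subset(\frac x{x+h})^{-mw}\Psi_\ch^{mw}$ and $P_h\cB_w\subset\cB_{w+1}$. There is $B\in\cB_{-1}$ such that $P_hB-I$ is smooth on $X^2_\infty$ and vanishes to infinite order at $\lb,\rb,\sfa$.
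\end{lemma}

\begin{proof}
We have $\Lambda^{-w}b=(\frac x{x+h})^{-mw}a(\hbar\zeta)$ for $a(\xi)=\hbar^{mw}b(x,y,\xi/\hbar,(\hbar^{-1}-1)^m)$. This symbol is smooth down to $\hbar=0$ because of the expansion of $b$. Next,
\[
 P_h\Lambda^{-w}=\Lambda^{-w-1}\bigl(x^{m(w+1)}Ax^{-mw}+\Lambda\bigr),
\]
and b-vector fields act on the argument $\Lambda$ by smooth multiples of $\Lambda\pa_\Lambda$, which preserves $\Sigma^\mu$. This proves the second claim.

Let $a_m$ be the b-principal symbol of $x^mA$. Testing \eqref{EqHyp} on oscillating functions and rescaling $\zeta$ gives $|(a_m+1)e|\gtrsim|e|$ over $X^\circ$, hence over $X$ by continuity. By homogeneity and ellipticity, $a_m+\Lambda$ is invertible for $(\zeta,\Lambda)\neq0$. The usual symbolic recursion for $P_h\Lambda=Ax^m+\Lambda$ now yields $B$. The error has a smooth kernel, supported near the diagonal and rapidly decaying in $\Lambda$.
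\end{proof}

We need the following result, which is the first half of the construction in \cite[\S3.3]{H}; compare \cite[Lemma 6.7]{Lo1}. Starting from $B$, one inverts the b-normal operator at $\ff$, removes the error at $\lb$, and sums a Neumann series at $\ff$. These steps do not use the invertibility of the model operator at $\tf$.

\begin{prop}[\cite{H}]\label{PropPar}
Suppose $\gamma\in\R$ is not the real part of an indicial root. Then $P_hG=I-E$, where $G-B$ and $E$ lie in $\cG_\phg$ and have index set $\N_0$ at $\tf$. The exponents of $G-B$ have real part $>\gamma$ at $\lb$, $>m-\gamma$ at $\rb$, and $\geq m$ at $\ff$. The kernel $E$ vanishes to infinite order at $\lb$ and $\ff$, and its exponents at $\rb$ have real part $>m-\gamma$.
\end{prop}

In particular, $G\colon x^{\gamma-m}L^2\to x^\gamma\Hb^m$ and $E\colon x^{\gamma-m}L^2\to L^2$ have norms $O(h^{-C})$; see \cite[\S3.4]{H}. All of this also applies to $P_h^*$.

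\section{The semiclassical resolvent}\label{SRes}

\begin{prop}\label{PropRes}
We have $R_h:=P_h^{-1}=B+K$ with $K\in\cG$. There is a polyhomogeneous function $\tilde\delta=\delta(1+O(h^{1/2}))$ such that $\tilde\delta K$ is polyhomogeneous. Moreover, $K\in\cG_\phg$ if and only if $\delta$ is pure.
\end{prop}

The proof occupies this section. Let $\cS^\gamma$ be the space of functions on $\mathbf C$ which lie in $x^\gamma\Hb^\infty$ near $x=0$ and are Schwartz as $x\to\infty$. Put $\cS=\bigcap_\gamma\cS^\gamma$.

\subsection{Reduction to the transition face}\label{SsRed}

Let $G,E$ and $G_*,E_*$ be given by Proposition~\ref{PropPar} for $P_h$ and $P_h^*$, with $\gamma=m-\alpha$. For $f\in C_c^\infty(X^\circ)$ we have $Gf\in D_{\min}$ by \eqref{EqMin}, so $R_hf=Gf+R_hEf$. Likewise $R_h^*f=G_*f+R_h^*E_*f$. Together these give
\[
 R_h=G+G_*^*E+E_*^*R_hE.
\]
Since $E$ is trivial at $\lb$, the composition theorem \cite[\S3.2]{H} gives $G_*^*E\in\cG_\phg$.

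Since $E$ is trivial at $\lb,\ff,\sfa$, it equals $\omega(x)\omega(x')e(h,\frac xh,y,\frac{x'}h,y')$ up to a kernel which is polyhomogeneous on $X^2$ and $O(h^\infty)$ with all derivatives. Here $e$ is smooth in $h\geq0$ and of class $\cS$ in the first spatial variable. In the second it is polyhomogeneous at $0$ and Schwartz at infinity. Define $e_*$ in the same way, and put
\[
 r_h(f,g)=\la R_h\kappa_hf,\kappa_hg\ra,\qquad f,g\in\cS.
\]
The identities $h\pa_hR_h=m(R_h^2-R_h)$ and $h\pa_h\kappa_hf=-\kappa_h(x\pa_xf)$, together with \eqref{EqHyp}, show that
\begin{equation}\label{EqCon}
 (h\pa_h)^jr_h\ \text{ is a bounded family of continuous sesquilinear forms on }\cS\text{, for all }j.
\end{equation}
The $O(h^\infty)$ terms contribute elements of $\cG_\phg$. Thus, modulo $\cG_\phg$,
\begin{equation}\label{EqK}
 K=\omega(x)\omega(x')\,r_h\bigl(e(h,\cdot,\tfrac{x'}h,y'),\,e_*(h,\cdot,\tfrac xh,y)\bigr).
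\end{equation}
The right side is bounded and conormal in $h$, with values in functions of $(\frac xh,y,\frac{x'}h,y')$ which in each factor are polyhomogeneous at $0$ and Schwartz at infinity. Hence $K\in\cG$. It remains to study $r_h$.

\subsection{The model operator}

Let $N=A_\wedge+1$. Applying \eqref{EqHyp} to $\kappa_h\phi$ and letting $h\to0$ gives
\begin{equation}\label{EqInj}
 \|\phi\|\lesssim\|N\phi\|,\qquad\phi\in C_c^\infty(\mathbf C).
\end{equation}
By the proof of Lemma~\ref{LemSymb}, $N$ is elliptic as a b-operator at $x=0$ and as a scattering operator at infinity. By the corresponding Fredholm theory \cite[\S3.3]{H}, the space $\cK$ is finite-dimensional and contained in $\cS^\alpha$, and the range of $N^*\colon\cS^\alpha\to\cS^{\alpha-m}$ is the annihilator of the kernel of $N$ on $\cS^{m-\alpha}$. By \eqref{EqMin}, elements of the latter kernel are limits of test functions in the graph norm, so they vanish by \eqref{EqInj}. Therefore $N^*$ has a continuous right inverse
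\[
 S\colon\cS^{\alpha-m}\to\cS^\alpha.
\]

Fix a basis $(p_j)$ of $\cK$, and let $\cD_h=\{v(h\,\cdot)\colon v\in\cD\}$. For $v\in\cE$ write $v^h=v(\cdot/h)$. If $v$ has a single exponent $\sigma$, then $|v^h|\lesssim h^{-\Re\sigma-1/4}|v|$ and $Jv-v=O(|v|x^{\Re\sigma+3/4})$ on $\mathbf C$. Consequently, for all $v\in\cE$,
\begin{equation}\label{EqScale}
 (Jv^h)(hx,y)=v(x,y)+O\bigl(h^{1/2}|v|(x^{1/2}+x^{m+1})\bigr),
\end{equation}
and the same holds for b-derivatives.

\begin{lemma}\label{LemLower}
For small $h$ and all $v\in\cD_h$, we have $\max_j|\la v,p_j\ra|\gtrsim|v|$. In particular, $\dim\cD\leq\dim\cK$.
\end{lemma}

\begin{proof}
Otherwise there are $h_k\to0$ and $v_k\in\cD_{h_k}$ converging to some $v\neq0$ with $\la v,p\ra=0$ for all $p\in\cK$. Since $Nv=v$, we have
\[
 \la N(\omega v),p\ra=\la v,p\ra-\la(1-\omega)v,N^*p\ra=0.
\]
So $N(\omega v)$ lies in $\cK^\perp$, which is the closure of $NC_c^\infty(\mathbf C)$. Choose $\phi_l\in C_c^\infty(\mathbf C)$ with $N\phi_l\to N(\omega v)$.

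For fixed $l$, consider $u_k=\omega(x/h_k)Jv_k^{h_k}-\kappa_{h_k}\phi_l\in D$. By \eqref{EqScale} and $AJ\cE\subset\dot C^\infty$, we have $\|u_k\|\to\|\omega v-\phi_l\|$ and $\|P_{h_k}u_k\|\to\|N(\omega v-\phi_l)\|$. Thus \eqref{EqHyp} implies $\phi_l\to\omega v$ in $L^2$ as $l\to\infty$. Hence $\omega v$ lies in the minimal domain of $A_\wedge$, which contradicts \eqref{EqMin}.
\end{proof}

\subsection{Asymptotic solutions and the determinant}

For $u\in D_{\max}(A^*)$, put
\[
 \beta_i(u)=\la P_hJv_i,u\ra-\la Jv_i,P_h^*u\ra,\qquad1\leq i\leq d=\dim\cD.
\]
The antilinear map $h^{-m}\beta$ is independent of $h$, and its kernel is the domain $D^*$ of the adjoint. It is onto $\C^d$, since the $Jv_i$ are independent modulo $D_{\min}$. Using \eqref{EqMin} for $A^*$, fix polyhomogeneous $\psi_j\in D_{\max}(A^*)$ with $\beta_i(\psi_j)=h^m\delta_{ij}$. Subtracting a combination of the $\psi_j$ from $u$ and applying \eqref{EqHyp}, we obtain
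\begin{equation}\label{EqKey}
 \|u\|\lesssim\|P_h^*u\|+h^{-m}|\beta(u)|,\qquad u\in D_{\max}(A^*).
\end{equation}

In the variable $x/h$, the operator $P_h^*$ has a Taylor expansion $N^*+\sum_{i\geq1}h^iN_i$. Here $N_i$ is $x^{i-m}$ times a dilation invariant b-operator, so it maps $\cS^\alpha\to\cS^{\alpha-m}$. Given $u_0\in\cS^\alpha$ with $g:=N^*u_0\in\cS$, define $u_l=-S\sum_{i=1}^lN_iu_{l-i}$. Fix a large $L$, and write $\equiv$ for equality up to $O(h^{L-C})$, where $C$ is independent of $L$ and functions are measured in $L^2$.

For $U=\kappa_h\sum_{l<L}h^lu_l$, the error $P_h^*U-\kappa_hg$ is $O(h^{L-C})$ in $x^{\alpha-m}L^2$. Apply the parametrix of $P_h^*$ with $\gamma=\alpha$ to this error and subtract the result from $U$. This gives $\tilde u\in D_{\max}(A^*)$ with
\begin{equation}\label{EqApprox}
 \tilde u\equiv U,\qquad P_h^*\tilde u\equiv\kappa_hg,\qquad\beta_i(\tilde u)\equiv\la Jv_i,U-\kappa_hg\ra.
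\end{equation}
The last relation uses $\la AJv_i,U\ra=O(h^\infty)$. For $u\in\cS^\alpha$, the pairing $\la Jv_i,\kappa_hu\ra$ is polyhomogeneous in $h$, continuously in $u$; to see this, insert the expansion of $Jv_i$.

Apply this construction with $u_0=p_j$ and $g=0$, and denote the results by $p_{j,l}$ and $\tilde p_j$. Let $M(h)$ be a polyhomogeneous matrix with
\[
 M_{ij}(h)\sim\sum_{l\geq0}h^l\la Jv_i,\kappa_hp_{j,l}\ra,\qquad\text{so that}\quad\beta_i(\tilde p_j)\equiv M_{ij}.
\]

\begin{lemma}\label{LemDet}
We have $\dim\cK=d$. For small $h$, $M^{-1}=O(h^{-m})$, the function $\tilde\delta:=\det M$ equals $\delta(1+O(h^{1/2}))$, and
\begin{equation}\label{EqVol}
 |\delta(h)|\sim|v_1(h\,\cdot)\wedge\dots\wedge v_d(h\,\cdot)|.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{EqKey} to $\sum_j\bar c_j\tilde p_j$ gives $|c|\lesssim h^{-m}|Mc|$ for small $h$. So $\dim\cK\leq d$, and equality holds by Lemma~\ref{LemLower}.

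Write $v_i(h\,\cdot)=\sum_kT_{ik}\hat v_k$, where $(\hat v_k)$ is an orthonormal basis of $\cD_h$. The matrices $T$ and $T^{-1}$ are polynomially bounded in $h^{-1}$. The matrix $M_0=(\la\hat v_k,p_j\ra)$ is bounded, and so is its inverse by Lemma~\ref{LemLower}. By definition $\delta=\det T\det M_0$, which gives \eqref{EqVol}. Finally, $Jv_i=\sum_kT_{ik}J\hat v_k^h$ and \eqref{EqScale} give $M=T(M_0+O(h^{1/2}))$.
\end{proof}

Now let $f,g\in\cS$, take $u_0=Sg$ in \eqref{EqApprox}, and put $c=M^{-1}(\la Jv_i,U-\kappa_hg\ra)_i$. Then \eqref{EqKey} shows that $R_h^*\kappa_hg\equiv\tilde u-\sum_j\bar c_j\tilde p_j$. Hence
\[
 r_h(f,g)\equiv\sum_{l<L}h^l\Bigl(\la f,u_l\ra-\sum_jc_j\la f,p_{j,l}\ra\Bigr),
\]
with remainders controlled by seminorms of $f$ and $g$. By Cramer's rule, $\tilde\delta r_h$ has a polyhomogeneous expansion to all orders. The expansion may be differentiated, by interpolating the remainder bounds with \eqref{EqCon}. So $\tilde\delta K$ is polyhomogeneous by \eqref{EqK}. If $\delta$ is pure, then so is $\tilde\delta$, and $1/\tilde\delta$ is polyhomogeneous by the geometric series. In this case $K\in\cG_\phg$.

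Conversely, suppose that $K\in\cG_\phg$. The functions $q_i=\psi_i-R_h^*P_h^*\psi_i$ satisfy $P_h^*q_i=0$ and $\beta(q_i)=\beta(\psi_i)$. Therefore \eqref{EqKey} gives $\tilde p_j\equiv h^{-m}\sum_i\overline{M_{ij}}\,q_i$. Choose $f_k\in C_c^\infty(\mathbf C)$ with $\la f_k,p_j\ra=\delta_{kj}$. Pairing with $\kappa_hf_k$ and taking determinants, we find
\begin{equation}\label{EqUnit}
 1+O(h)=\Phi(h)\tilde\delta(h),\qquad\Phi(h)=h^{-md}\det\bigl(\la\kappa_hf_k,q_i\ra\bigr).
\end{equation}
Here $\la\kappa_hf_k,q_i\ra=\la\kappa_hf_k,\psi_i\ra-\la R_h\kappa_hf_k,P_h^*\psi_i\ra$. By \cite[\S3.4]{H}, $R_h\kappa_hf_k$ is polyhomogeneous on the blow-up of $[0,1]_h\times X$ at $h=x=0$. The pushforward theorem \cite{Me2} then shows that $\Phi$ is polyhomogeneous.

Call the sum of the terms $ch^\sigma(\log h)^k$ with minimal $\Re\sigma$ the \emph{leading part} of a polyhomogeneous function. Order such terms lexicographically by $(\Im\sigma,k)$. In a product of two leading parts, the largest and the smallest term are the products of the largest and of the smallest terms of the factors. By \eqref{EqUnit}, the leading parts of $\Phi$ and $\tilde\delta$ have product $1$. So each is a single term without logarithm, and $\delta$ is pure. This completes the proof of Proposition~\ref{PropRes}.

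\section{Structure of complex powers}\label{SPow}

For $\tau\geq0$ we have $P_h+\tau=(1+\tau)P_t$, where $t=h(1+\tau)^{-1/m}$. By \eqref{EqHyp}, $P_h$ is thus invertible and sectorial, uniformly in $h$. Its powers are defined by the holomorphic functional calculus \cite{Ha}.

\begin{lemma}\label{LemMove}
Let $\cG_\bullet$ be $\cG$ or $\cG_\phg$, and let $\mathcal W$ be the set of $w\in\C$ with $P_h^w\in\cB_w+\cG_\bullet$.
\begin{enumerate}
\item If $w\in\mathcal W$, then $w+1\in\mathcal W$.
\item If $0\neq w\in\mathcal W$, then $w-1\in\mathcal W$.
\item If $-z\in\mathcal W$ and $0<\Re z'<\Re z$, then $-z'\in\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $P_h$ and use Lemma~\ref{LemSymb}. Note that b-vector fields on $X$ lift to b-vector fields on $X^2_\infty$, and that $h/x=\rho_\sfa/(\rho_\ff\rho_\lb)$. So $P_h$ preserves $\cG_\bullet$.

(2) We have $P_h^{w-1}=(1-\frac1{mw}h\pa_h)P_h^w$. The operator $1-\frac1{mw}h\pa_h$ preserves $\cG_\bullet$ and maps $\Lambda^{-w}\Op(b)$ to $w^{-1}\Lambda^{1-w}\Op(\pa_\Lambda b)\in\cB_{w-1}$.

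(3) By the beta integral, with $t$ as above,
\[
 P_h^{-z'}=\frac{\Gamma(z)}{\Gamma(z')\Gamma(z-z')}\int_0^\infty\tau^{z-z'-1}(1+\tau)^{-z}P_t^{-z}\,d\tau.
\]
Replacing $h$ by $t$ replaces $\Lambda$ by $(1+\tau)\Lambda$. A term $\Lambda^z\Op(b)$ of $P_h^{-z}$ thus contributes a multiple of $\Lambda^{z'}\Op(b')$, where
\[
 b'(x,y,\zeta,\Lambda)=\int_0^\infty\lambda^{z-z'-1}b(x,y,\zeta,\Lambda+\lambda)\,d\lambda.
\]
For $\varrho=1+|\zeta|+\Lambda^{1/m}$ and $j\geq0$, we have
\[
 \int_0^\infty\lambda^{\Re(z-z')-1}(\varrho^m+\lambda)^{-\Re z-j/m}\,d\lambda=C_j\varrho^{-m\Re z'-j}.
\]
This bounds all derivatives of $b'$ and the remainders in its expansion. Homogeneous terms integrate to homogeneous terms. Hence $b'\in\Sigma^{-mz'}$.

After the substitution $\eta=t/h$, a term $C\in\cG_\bullet$ contributes a multiple of
\[
 C'(h)=\int_0^1(1-\eta^m)^{z-z'-1}\eta^{mz'}C(\eta h)\,\frac{d\eta}\eta.
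\]
Away from $\ff_{\mathrm b}$, both $C$ and $C'$ are $O(h^\infty)$. Near $\ff_{\mathrm b}$, regard $C$ as a function of $(h,r)$ with values in polyhomogeneous functions on $\ff_{\mathrm b}$. The transformation commutes with $h\pa_h$ and $r\pa_r$. It preserves bounds by $\rho_\ff^{-a}\rho_\sfa^L$ with $a,L\geq0$, since these weights are increasing in $h$. So $C'\in\cG$.

Suppose finally that $C\in\cG_\phg$. For $h\lesssim r$, write $C$ as a function of $(h/r,r)$ and integrate its expansion term by term. For $r\lesssim h$, put $\hat r=r/h$. At the point $(\eta h,\hat rh)$ we have
\[
 \rho_\tf=h(\eta+\hat r),\qquad\rho_\ff=\frac{\hat r}{\eta+\hat r},\qquad\rho_\sfa=\frac\eta{\eta+\hat r}.
\]
So the integrand is polyhomogeneous on the product of $[0,1]_h$ with the blow-up of $\eta=\hat r=0$ in the $(\eta,\hat r)$-quadrant. The projection to $(h,\hat r)$ is a b-fibration, and the integrand is integrable at $\eta=0$ and $\eta=1$. The pushforward theorem \cite{Me2} gives $C'\in\cG_\phg$.
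\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmKer}]
If $-1\in\mathcal W$, then $\mathcal W$ contains all negative integers by part (2) of the lemma, all $w$ with $\Re w<0$ by part (3), and all of $\C$ by part (1). Together with Proposition~\ref{PropRes} and Lemma~\ref{LemSymb}, this proves statements (1) and (3) of the theorem and the implication (a)$\Rightarrow$(b). Clearly (b)$\Rightarrow$(c).

If (c) holds, then $w\in\mathcal W$ for $\cG_\bullet=\cG_\phg$, by Remark~\ref{RmkUnique}. Since $w\notin\N_0$, part (2) of the lemma gives $w-k\in\mathcal W$ for all $k\in\N$. Part (3) then gives $-1\in\mathcal W$. By Remark~\ref{RmkUnique} and Proposition~\ref{PropRes}, $\delta$ is pure.
\end{proof}

\section{Domains}\label{SDom}

Fix $s>0$ and $M=mk>s$. Take $\eps>0$ in Lemma~\ref{LemReg} so small that $s+2\eps<M$ and that the real parts of the exponents occurring in the expansions avoid $[s-2\eps,s+2\eps]\setminus\{s\}$. The space $D^\infty$ is dense in $D(A^k)$, as for any densely defined sectorial operator. Since $T_s$ is continuous and has finite rank, $T_sD(A^k)=T_sD^\infty=V_s$.

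Put $\omega_i=\omega(2^ix)$, $\chi_0=1-\omega_1$, and $\chi_i=\omega_i-\omega_{i+1}$ for $i\geq1$. Thus $(\chi_i)$ is a partition of unity subordinate to $(\Omega_i)$. For $q\in W_s$, let $|q|_i$ be the $L^2$-norm of $q(2^{-i}\cdot)$ on $\{\frac12<x<2\}$. Since $W_s$ is finite-dimensional and dilation invariant, $|q|_i$ is uniformly equivalent to any Sobolev norm of $q$ on $\Omega_i$ or on $\Omega_i\cap\Omega_{i-1}$, for $i\geq1$. The range of the exponents gives
\begin{equation}\label{EqQ}
 \|\omega_iq\|\sim|q|_i,\qquad|q|_0\lesssim2^{i(s+\eps/2)}|q|_i.
\end{equation}

\subsection{Interpolation}

\begin{prop}\label{PropInt}
The real interpolation space $Y=(L^2,D(A^k))_{s/M,2}$ consists of all $u\in L^2$ with $[u]_s<\infty$, and $\|u\|_Y\sim[u]_s$.
\end{prop}

\begin{proof}
By the $J$-method \cite[Chapter 3]{BL}, $\|u\|_Y$ is equivalent to the infimum of $\|(c_j)\|_{\ell^2}$ over all decompositions
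\[
 u=\sum_{j\geq0}u_j,\qquad u_j\in D(A^k),\qquad c_j=2^{js}\bigl(\|u_j\|+2^{-jM}\|A^ku_j\|\bigr).
\]

Given such a decomposition, we treat the terms $j<i$ and $j\geq i$ on $\Omega_i$ separately. Since $T_su_j\in V_s$, the first group is controlled by Lemma~\ref{LemReg}:
\[
 2^{is}\Bigl\|\sum_{j<i}(u_j-T_su_j)\Bigr\|_{H^s(\Omega_i)}\lesssim\sum_{j<i}2^{-(i-j)\eps}c_j.
\]
The right side has $\ell^2$-norm $\lesssim\|(c_j)\|_{\ell^2}$. For the second group, interior ellipticity gives
\[
 \|u_j\|_{H^M(\Omega_i)}\lesssim\|u_j\|_{L^2(\Omega_i')}+2^{-iM}\|A^ku_j\|_{L^2(\Omega_i')},
\]
where the $\Omega_i'$ are slightly larger sets with bounded overlap. The $J$-method for $H^s=(L^2,H^M)_{s/M,2}$ on $\Omega_i$ then yields
\[
 4^{is}\Bigl\|\sum_{j\geq i}u_j\Bigr\|^2_{H^s(\Omega_i)}\lesssim\sum_{j\geq i}4^{js}\bigl(\|u_j\|^2_{L^2(\Omega_i')}+4^{-jM}\|A^ku_j\|^2_{L^2(\Omega_i')}\bigr).
\]
The sum over $i\geq0$ is $\lesssim\sum_jc_j^2$. Thus $[u]_s\lesssim\|u\|_Y$.

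Conversely, suppose $[u]_s<\infty$. Let $f_i\in V_s$ attain the infimum on $\Omega_i$, and put $f_0=0$ and $q_i=f_i-f_{i-1}$. Comparing $f_i$ and $f_{i-1}$ on $\Omega_i\cap\Omega_{i-1}$ shows that
\begin{equation}\label{EqDiff}
 a_i:=2^{is}|q_i|_i\quad\text{satisfies}\quad\|(a_i)\|_{\ell^2}\lesssim[u]_s.
\end{equation}
Fix a linear right inverse $q\mapsto\tilde q$ of $T_s\colon D^\infty\to V_s$. Then $\tilde q-q=O(|q|_0x^{s+2\eps})$, with all b-derivatives. Summation by parts gives
\[
 u=\sum_{i\geq0}\chi_i(u-f_i)+\sum_{i\geq1}\omega_i(q_i-\tilde q_i)+\sum_{i\geq1}\omega_i\tilde q_i.
\]
The first sum has norm $\lesssim[u]_s$ in $x^s\Hb^s$. So does the second, since by \eqref{EqQ} its $i$-th term has norm $\lesssim2^{-i\eps}|q_i|_0\lesssim2^{-i\eps/2}a_i$. Moreover $x^s\Hb^s=(L^2,x^M\Hb^M)_{s/M,2}\subset Y$, because $x^M\Hb^M\subset D(A^k)$.

In the third sum, $\omega_i\tilde q_i$ differs from $\tilde q_i$ by a test function, so it lies in $D^\infty$. By \eqref{EqQ}, $\|\omega_i\tilde q_i\|\lesssim|q_i|_i$. Splitting off the commutator $[A^k,\omega_i]$, which is supported in $\Omega_i$, we also get
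\[
 2^{-iM}\|A^k(\omega_i\tilde q_i)\|\lesssim2^{-iM}|q_i|_0+\|\tilde q_i\|_{H^M(\Omega_i)}\lesssim|q_i|_i.
\]
So the third sum is a decomposition as above with $c_i\lesssim a_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmDom}}

Put $T=P_1$. We first show that $T$ has a bounded $H^\infty$-calculus on $L^2$, by an argument in the spirit of \cite{AMN}. We use Dore's theorem \cite{Do}: an invertible sectorial operator on a Banach space $H$ has a bounded $H^\infty$-calculus on $(H,D(T))_{\theta,2}$ for $0<\theta<1$, on any sector larger than its sector of sectoriality.

For small $s>0$, the spaces $V_s$ for $A$ and $A^*$ are trivial. By Proposition~\ref{PropInt}, both $(L^2,D(T))_{s/m,2}$ and $(L^2,D(T^*))_{s/m,2}$ equal $x^s\Hb^s$. Let $F$ be holomorphic on such a sector and decay polynomially at $0$ and $\infty$. Then $F(T)$ has norm $\lesssim\sup|F|$ on $x^s\Hb^s$, and by duality also on $x^{-s}\Hb^{-s}$. Interpolation gives the same bound on $L^2$, as claimed.

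It follows that $D(T^a)=[L^2,D(T^k)]_{a/k}$ for $0<a<k$ \cite[\S6.6]{Ha}. For Hilbert spaces, this complex interpolation space equals $(L^2,D(T^k))_{a/k,2}$. Hence $\|T^{s/m}u\|\sim[u]_s$ for every $s>0$.

Next, for $a=\Re w>0$ and uniformly in $c\geq0$,
\begin{equation}\label{EqShift}
 \|(T+c)^wu\|\sim c^a\|u\|+\|T^au\|.
\end{equation}
Indeed, $c^a(\mu+c)^{-w}$ and $\mu^a(\mu+c)^{-w}$ are uniformly bounded on the sector, which gives `$\gtrsim$'. For `$\lesssim$', take an integer $l\geq2a$ and write $(\mu+c)^w=\sum_j\binom lj\mu^jc^{l-j}(\mu+c)^{w-l}$. Each term is $\mu^a$ or $c^a$ times a uniformly bounded function.

Since $P_h=h^m(T+h^{-m}-1)$ and $\|u\|\lesssim\|T^au\|$, \eqref{EqShift} implies \eqref{EqDom}. For $\Re w=0$, the function $(\mu+c)^w$ is itself uniformly bounded, which gives the bound on $P_h^w$.

Suppose now that $s\notin\cC$. Split $q\in V_s$ as $q'+q''$, where $q''$ collects the exponents with real part $s$. The map $q\mapsto q'$ is injective, so
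\[
 |q''|_i\lesssim2^{-i(s-\eps)}|q''|_0\lesssim2^{-i(s-\eps)}|q'|_0\lesssim|q'|_i.
\]
We also have $|q|_i\sim|q'|_i+|q''|_i$. Thus $|q|_i\sim|q'|_i$, and therefore
\begin{equation}\label{EqGrow}
 |q|_i\lesssim2^{(l-i)(s-\eps)}|q|_l,\qquad0\leq i\leq l,\quad q\in V_s.
\end{equation}
Let $[u]_s<\infty$. By \eqref{EqDiff} and \eqref{EqGrow}, the series $v=\sum_lq_l$ converges in $V_s$, and
\[
 2^{is}|v-f_i|_i\lesssim\sum_{l>i}2^{-(l-i)\eps}a_l.
\]
So $u_1=u-\omega v$ satisfies $\|u_1\|_{x^s\Hb^s}+|v|_0\lesssim[u]_s$. The reverse inequality is clear. The decomposition is unique since $\omega v\notin x^sL^2$ for $0\neq v\in V_s$.

Choose $l\geq1$ with $2^{-l}\sim h$. By \eqref{EqQ} and \eqref{EqGrow},
\[
 h^s|v|_0+h^s\|(\omega-\omega(x/h))v\|_{x^s\Hb^s}\lesssim|v|_l\sim\|\omega(x/h)v\|.
\]
Restricting $v=u-u_1$ to $\Omega_l$ gives $|v|_l\lesssim\|u\|+h^s\|u_1\|_{x^sL^2}$. These two estimates turn \eqref{EqDom} into \eqref{EqDom2}.

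Finally, suppose $s\in\cC$. Then there is $0\neq v\in V_s$ all of whose exponents have real part $s$. If $K$ is its highest power of $\log x$, then $2^{is}|v|_i\sim i^K$. Put $u=\sum_{i\geq1}i^{-K-1/2}\chi_iv$. Then
\[
 2^{is}\|u-i^{-K-1/2}v\|_{H^s(\Omega_i)}\lesssim i^{-3/2},\qquad2^{is}\|u\|_{L^2(\Omega_i)}\sim i^{-1/2}.
\]
The first estimate gives $[u]_s<\infty$. If $u-\omega v'\in x^sL^2$ with $v'\in V_s$, the second gives $2^{is}|v'|_i\to0$, so $v'=0$. But $u\notin x^sL^2$, again by the second estimate. Hence $u\notin x^s\Hb^s+\omega V_s$, and the proof is complete.

\section{Application to conic Laplacians}\label{SLap}

\begin{proof}[Proof of Theorem~\ref{ThmLap}]
Every self-adjoint extension is bounded below, since the Laplacian is nonnegative on test functions and has finite deficiency indices. Multiplication by $x^{n/2}$ times a smooth positive function identifies $L^2(X,|dg|)$ with $L^2$. It turns $h_0^2\Delta_g$ into an operator $A$ satisfying \eqref{EqHyp}, with
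\[
 A_\wedge=h_0^2x^{-2}\Bigl(-(x\pa_x-1)^2+\bigl(\tfrac{n-2}2\bigr)^2+\Delta_{k(0)}\Bigr).
\]
Theorems~\ref{ThmKer} and \ref{ThmDom} therefore apply. It remains to determine $\delta$ and $\cC$.

Let $\phi_j$, $j\geq0$, be orthonormal eigenfunctions of $(\frac{n-2}2)^2+\Delta_{k(0)}$ with eigenvalues $\nu_j^2$, in increasing order. The space $\cE$ is spanned by $x^{1\pm\nu_j}\phi_j$ for $0<\nu_j<1$, and, when $n=2$, also by $x\phi_0$ and $x\log x\,\phi_0$. The space $\cK$ is spanned by $p_j=xK_{\nu_j}(x/h_0)\phi_j$ for $\nu_j<1$, where $K_\nu$ is the modified Bessel function.

If $n\geq3$, then $\delta$ is a linear combination of real powers of $h$, and it is nonzero by \eqref{EqVol}. So it is pure.

Let $n=2$. Choose the basis of $\cD$ so that $v_i=v_i^0+(\text{terms with larger exponents})$, where the $v_i^0$ are linearly independent and $v_i^0$ has a single exponent $\gamma_i$. Then
\[
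 \delta(h)=h^{\sum\gamma_i}\bigl(\delta_0(h)+O(h^\eps)\bigr),\qquad\delta_0(h)=\det\bigl(h^{-\gamma_i}\la v_i^0(h\,\cdot),p_j\ra\bigr).
\]
By \eqref{EqVol}, $|\delta(h)|\gtrsim h^{\sum\gamma_i}|\log h|^{-C}$, so $\delta_0\not\equiv0$. The rows with $\gamma_i=1$ vanish outside the column of $p_0$. The other rows vanish in that column and are independent of $h$. Hence there is exactly one row with $\gamma_i=1$, say with $v_i^0=x(a\log x+b)\phi_0$.

Since $\la x\phi_0,p_0\ra\neq0$, the function $\delta_0$ is a nonzero multiple of $a\log h+b'$ for some constant $b'$. So $\delta$ is pure if and only if $a=0$. Now undo the conjugation. Elements of $D_{\min}$ become bounded functions, by \eqref{EqMin} and Sobolev embedding. Thus $a\neq0$ exactly when the domain contains a function $\log x+O(1)$. This proves part (2).

The Friedrichs domain consists of the elements of $D_{\max}$ in the form domain. Their leading exponents are therefore at least $1$. Suppose $u\in D^\infty$ has leading term $v$, with exponent $\gamma$. Either $A_\wedge v=0$, in which case $\gamma=1+\nu_j$ for some $j$, or $Au\in D^\infty$ has leading exponent $\gamma-2$. By induction, $\cC\subset\{1+\nu_j+2l\colon j,l\in\N_0\}$.

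Conversely, solve $Au_0=0$ and $Au_{l+1}=u_l$ modulo $\dot C^\infty$, where $u_0$ has leading term $x^{1+\nu_j}\phi_j$ and $u_l$ has leading exponent $1+\nu_j+2l$. The function $u_0$ lies in the Friedrichs domain; for $\nu_j=0$ we take it to correspond to a constant. For $l\geq1$ we have $u_l\in D_{\min}$. So all $u_l$ lie in $D^\infty$, which proves part (3).
\end{proof}

\end{document}
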